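\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\DF}{\textsc{Integer $2$-Commodity Flow}}
\newcommand{\UF}{\textsc{Undirected Integer $2$-Commodity Flow}}
\newcommand{\CMC}{\textsc{Chained Multicoloured Clique}}
\newcommand{\TCMC}{\textsc{Tree-Chained Multicoloured Clique}}
\newcommand{\problembox}[1]{\par\medskip\noindent
  \fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\par\medskip}
\newcommand{\mainstatement}{For unary capacities, both \DF{} and \UF{} are
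  XNLP-complete when the parameter is pathwidth, and XALP-complete when the
  parameter is treewidth.}

\title{A One-Gadget Proof that Integer Two-Commodity Flow\\
is XNLP- and XALP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodlaender, Mannens, Oostveen, Pandey and van Leeuwen proved that \DF{} with
unary capacities is XNLP-complete for pathwidth and XALP-complete for
treewidth, on directed as well as undirected graphs. We obtain all four
results from one short reduction, starting from the same problems as they do.
Its only gadget is an even cycle. By parity, a flow must use one of the two
perfect matchings of this cycle, whether or not the edges have directions. The
proof needs no Sidon sets, no lemmas on composing gadgets, and no
transformation from directed to undirected graphs.
\end{abstract}

\section{Introduction}
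In \textsc{Integer Multicommodity Flow}, several commodities share the
capacities of one network. Each must be routed, in whole units and in a
prescribed amount, from its own source to its own sink. Even, Itai and
Shamir~\cite{EIS} showed that two commodities suffice for NP-hardness, in both
the directed and the undirected setting.

A bound on the treewidth does not help if there are many commodities, since
\textsc{Edge Disjoint Paths} is NP-complete on series-parallel
graphs~\cite{NVZ}. With two commodities and unary capacities, however, dynamic
programming takes polynomial time for every fixed treewidth. Bodlaender,
Mannens, Oostveen, Pandey and van Leeuwen~\cite{BMOPL} determined the exact
complexity of this case: it is complete for the class XNLP~\cite{EST,BGNS}
under pathwidth, and for the class XALP~\cite{BGJPP} under treewidth. In
particular, it is W[$t$]-hard for every~$t$.

Their reduction represents a chosen vertex by an amount of flow taken from a
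Sidon set. These amounts travel through grids of nested gadgets, where they
are added, tested and separated again. The grids are assembled once for
pathwidth and once for treewidth, and a further gadget, adapted
from~\cite{EIS}, removes the directions. We know of no other proof in the
literature.

One could instead start from a numerical problem that is complete for these
classes, such as \textsc{All-or-Nothing Flow}, \textsc{Target Outdegree
Orientation}~\cite{BCW,BGJPP}, or the recent \textsc{Generalized Unary Bin
Packing}~\cite{BHO}. This moves part of the work into the hardness proofs of
those problems, which for treewidth again go through Sidon sets~\cite{BGJPP}.
We therefore ask:
\begin{quote}
\emph{Is there a short, direct reduction from the basic clique problems that
covers both parameters and both kinds of graph?}
\end{quote}

\subsection{Our Setting and Contributions}
We give such a reduction. It proves the main result of~\cite{BMOPL}
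(Theorems~1.1--1.4 of the arXiv version).

\begin{theorem}\label{thm:main}
\mainstatement
\end{theorem}

The only result we import is the completeness of \CMC{} and its tree variant
(Theorem~\ref{thm:clique}), which is also the starting point of~\cite{BMOPL}.
We write the clique instance as linear equations in $0/1$ variables. Each
variable becomes a cycle with two possible states, which we call a Ring. Each
equation becomes two vertices that count how much of each commodity the Rings
take from them. Every directed path in the network has at most three arcs.
Removing the counting vertices and the terminals leaves disjoint cycles, so a
decomposition of small width can be written down directly.
Table~\ref{tab:compare} compares the two proofs.

\begin{table}[tb]
\centering\small
\begin{tabular}{|l|p{6cm}|p{4.6cm}|}
\hline
 & Proof in~\cite{BMOPL} & This proof\\ \hline
gadgets & Gate, Verifier, Vertex selector, Edge check, Triangle, Square,
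Diamond & Ring\\
vertex labels & a Sidon set & consecutive integers\\
treewidth & a second assembly of the gadgets & the same construction\\
undirected graphs & a further reduction & the same construction\\
width analysis & three composition lemmas & an explicit list of bags\\
width & $O(k)$ & $O(k^2)$; $O(k)$ by Remark~\ref{rem:linear}\\ \hline
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}. Here $k$ is the parameter
of the clique instance.}
\label{tab:compare}
\end{table}

The ingredients have earlier sources. Itai~\cite{Itai} expressed linear
equations by directed two-commodity flows. De Loera and Onn~\cite{DO} did so
for integer programs in bipartite networks, copying a variable and its
complement in a cyclic pattern; theirs is the closest construction to ours
that we know. A cycle with two perfect matchings is the classical
truth-setting device for \textsc{3-Dimensional Matching}~\cite{GJ}, and
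Lassota and Ligthart~\cite{LL} turn equations with unary coefficients into
counting constraints on perfect matchings. Selecting both vertices and edges,
and comparing them through complementary numbers, is standard in reductions
from \textsc{Multicoloured Clique}~\cite{FHRV,DLSV}. As in~\cite{EIS,BMOPL},
our demands saturate all edges at the terminals, and as in the Gate
of~\cite{BMOPL}, a unary number is represented by the length of a gadget. Our
contribution is a combination of these ideas that keeps the width small and
remains correct when the directions are erased.

\section{Preliminaries}
We write $[k]=\{1,\dots,k\}$, and $uv$ for an edge between $u$ and $v$ or an
arc from $u$ to $v$.

\subsection{Multicommodity Flow Problems}
A \emph{network} is a directed or undirected graph with non-negative integer
capacities on its arcs or edges. A \emph{flow} sends a non-negative integer
amount of each of the commodities $1$ and $2$ along every arc, or in each
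direction of every edge. The sum of all amounts on an arc or edge may not
exceed its capacity. The \emph{balance} of a vertex for a commodity is the
amount that leaves it minus the amount that enters it.

\problembox{\textsc{(Undirected) Integer $2$-Commodity Flow}\\
\textbf{Input:} A directed (undirected) network and, for $\ell\in[2]$, a
source $s_\ell$, a sink $t_\ell\neq s_\ell$ and a positive integer demand
$d_\ell$.\\
\textbf{Question:} Is there a flow in which, for $\ell\in[2]$, the balance for
commodity $\ell$ is $d_\ell$ at $s_\ell$, is $-d_\ell$ at $t_\ell$, and is $0$
elsewhere?}

We call such a flow \emph{feasible}, and we call $s_1,s_2,t_1,t_2$ the
\emph{terminals}.

\subsection{Parameters}
A \emph{tree decomposition} of a graph assigns a set of vertices, called a
\emph{bag}, to each node of a tree. The two ends of every edge must share a
bag, and the bags containing any one vertex must form a non-empty subtree. If
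the tree is a path, we speak of a \emph{path decomposition}. The \emph{width}
is the largest bag size minus one, and \emph{treewidth} and \emph{pathwidth}
are the smallest widths of decompositions of the two kinds. Directions of arcs
play no role here.

As is customary for XNLP and XALP (see e.g.~\cite{BHO}), a decomposition is
supplied with the input and its width is the parameter. Our reduction outputs
one, so hardness holds with or without this convention.

\subsection{XNLP and XALP}
Consider inputs of length $N$ with parameter $k$, and let $g$ range over
computable functions. A problem is in XNLP if a non-deterministic Turing
machine decides it in time $g(k)N^{O(1)}$ and space $g(k)\log N$. For XALP,
the machine may also use a stack, which does not count towards the space.
Hardness refers to many-one reductions that run in space $O(g(k)+\log N)$ and
produce a parameter of at most $g(k)$.

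We reduce from the following problem.

\problembox{\TCMC\\
\textbf{Input:} An undirected graph $G=(V,E)$, a tree $T$ of maximum degree at
most $3$, and a partition of $V$ into \emph{classes}, with $k$ classes placed
at each node of $T$. Two distinct classes are \emph{linked} if their nodes are
equal or adjacent.\\
\textbf{Parameter:} $k$.\\
\textbf{Question:} Can one vertex be chosen from each class so that the
vertices chosen from any two linked classes are adjacent in $G$?}

The nodes of $T$ are numbered $1,2,\dots$. \CMC{} is the special case in which
$T$ is the path that visits them in this order.

\begin{theorem}[\cite{BGNS,BGJPP}]\label{thm:clique}
\CMC{} is complete for XNLP. \TCMC{} is complete for XALP.
\end{theorem}

\section{Hardness Results}
We first describe the gadget and then give the reduction. We build a directed
network, but analyse its flows with the directions erased. In this way one
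argument serves both problems.

\subsection{The Ring Gadget}
For an integer $m\geq1$, the \emph{$m$-Ring} is built on the cycle
\[
p_1,\ q_1,\ p'_1,\ q'_1,\ \ p_2,\ q_2,\ p'_2,\ q'_2,\ \ \dots,\ \
p_m,\ q_m,\ p'_m,\ q'_m
\]
of length $4m$, with indices taken modulo $m$; see Figure~\ref{fig:ring}. The
four vertices with index $r$ form a \emph{segment}. The vertices $p_r,p'_r$
are \emph{producers}, and $q_r,q'_r$ are \emph{consumers}. The gadget has the
following arcs, all of capacity~$1$:
\begin{itemize}
\item the edges of the cycle, each directed from its producer to its consumer;
\item the arcs $s_1p_r$ and $s_2p'_r$, for $r\in[m]$;
\item from each consumer, an arc to $t_1$ and an arc to $t_2$;
\item into each consumer, an \emph{entry arc}, whose tail lies outside the
gadget.
\end{itemize}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=stealth,
  v/.style={circle,draw,minimum size=9mm,inner sep=0pt}]
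\node (lft) at (-1.7,0) {$\cdots$};
\node[v] (p) at (0,0) {$p_r$};
\node[v] (q) at (2,0) {$q_r$};
\node[v] (pp) at (4,0) {$p'_r$};
\node[v] (qq) at (6,0) {$q'_r$};
\node[v] (pn) at (8,0) {$p_{r+1}$};
\node (rgt) at (9.7,0) {$\cdots$};
\node (a) at (0,1.5) {$s_1$};
\node (b) at (2,1.5) {entry};
\node (c) at (4,1.5) {$s_2$};
\node (d) at (6,1.5) {entry};
\node (e) at (8,1.5) {$s_1$};
\node (ta) at (1.4,-1.4) {$t_1$};
\node (tb) at (2.6,-1.4) {$t_2$};
\node (tc) at (5.4,-1.4) {$t_1$};
\node (td) at (6.6,-1.4) {$t_2$};
\foreach \x/\y in {a/p,b/q,c/pp,d/qq,e/pn,q/ta,q/tb,qq/tc,qq/td}
  {\draw[->] (\x) -- (\y);}
\foreach \x/\y in {p/lft,pp/q,pn/qq} {\draw[->,ultra thick] (\x) -- (\y);}
\foreach \x/\y in {p/q,pp/qq,pn/rgt} {\draw[->,dashed] (\x) -- (\y);}
\end{tikzpicture}
\caption{Part of a Ring. The thin solid arcs are always used. The thick arcs
are used when the Ring is on, and the dashed arcs when it is off.}
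\label{fig:ring}
\end{figure}

Now erase the directions. A flow on the edges of the gadget is \emph{tight} if
all vertices of the cycle have balance $0$ for both commodities, and
\begin{itemize}
\item for $\ell\in[2]$, each edge at $s_\ell$ carries one unit of commodity
$\ell$ away from $s_\ell$, and each edge at $t_\ell$ carries one unit of
commodity $\ell$ into $t_\ell$;
\item each entry edge carries one unit, of either commodity, into its
consumer.
\end{itemize}

\begin{lemma}\label{lem:ring}
A Ring has exactly two tight flows, and both follow the directions of the
arcs. In one, called \emph{on}, the entry edges bring commodity~$1$ to every
$q_r$ and commodity~$2$ to every $q'_r$. In the other, called \emph{off}, they
bring commodity~$2$ to every $q_r$ and commodity~$1$ to every $q'_r$.
\end{lemma}

\begin{proof}
Take a tight flow. Each edge is either unused or carries a single unit in a
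single direction. A vertex of the cycle sends as many units as it receives, so
it meets an even number of used edges. Off the cycle, a producer has one edge
and a consumer has three, and all of these are used. Hence exactly one of the
two cycle edges at each vertex is used. That is, the used cycle edges form a
perfect matching.

Each producer must pass the unit from its source to the consumer it is matched
with. This consumer sends one unit of each commodity to the sinks, so its
entry edge brings the other commodity. Conversely, these rules turn any
perfect matching of the cycle into a tight flow that follows the arcs. The
cycle has exactly two perfect matchings. The matching
$\{p'_rq_r,\ p_{r+1}q'_r : r\in[m]\}$ gives the flow \emph{on}, and
$\{p_rq_r,\ p'_rq'_r : r\in[m]\}$ gives the flow \emph{off}.
\end{proof}

\subsection{Reduction for Directed and Undirected Graphs}

\begin{mainagain}
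\mainstatement
\end{mainagain}

\begin{proof}
For membership we use the usual non-deterministic form of dynamic programming,
as in~\cite{BMOPL}. Root the given decomposition, at an end if it is a path.
Charge each arc or edge to the first bag in the input that contains both its
ends. We work towards the root, keeping a table of the two balances
accumulated so far at each vertex of the current bag. At a bag, start from the
sum of the tables of its children, with missing entries read as $0$. For each
arc or edge charged to the bag, guess a flow within its capacity and update
the table. Then remove each vertex that is absent from the parent bag (at the
root, every vertex), and reject unless it has the required balances.

The bags containing a vertex form a subtree, so all its edges have been
counted, once each, when it is removed. Thus some run accepts exactly when a
feasible flow exists. The time is polynomial in the input length $N$. As
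capacities are unary, all balances lie between $-N$ and $N$, so a table takes
$O(\log N)$ bits per vertex of the bag. On a path we keep just one table. On a
tree we proceed depth first, and leave the name and partial sum of a node on
the stack while one of its children is processed. This gives membership in
XNLP and XALP, respectively.

\medskip
For hardness, take an instance of \TCMC{} and number its vertices so that
$V=\{n+1,\dots,2n\}$. Discard all edges that do not join linked classes. We
may assume that every class is non-empty and that every two linked classes are
joined by an edge, since otherwise we can output a fixed no-instance.

\medskip\noindent\textbf{The equations.}
Take a $0/1$ variable $x_u$ for each vertex $u$, and a $0/1$ variable
$x_{uv}=x_{vu}$ for each edge $uv$. For each class $A$, write
\begin{equation}\label{eq:class}
\sum_{u\in A}x_u=1,
\end{equation}
and for each ordered pair $(A,B)$ of linked classes, write
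\begin{equation}\label{eq:link}
\sum_{u\in A}(2n-u)\,x_u\ +\sum_{\substack{u\in A,\ v\in B\\ uv\in E}}
u\,x_{uv}\ =\ 2n.
\end{equation}
We say that \eqref{eq:class} \emph{involves} $A$, and that \eqref{eq:link}
involves $A$ and $B$. Denote the $j$th equation by $\sum_x a_{j,x}\,x=b_j$,
and let $w_j=\sum_x a_{j,x}$. All coefficients are non-negative, and every
variable has a positive coefficient in some equation. Our assumption on the
instance gives $w_j\geq b_j$.

\medskip\noindent\textbf{The network.}
Create the four terminals. For each equation $j$, create two \emph{hubs} $h_j$
and $h'_j$, with
\[
\text{arcs $s_1h_j$, $s_2h'_j$ of capacity $b_j$}\qquad\text{and}\qquad
\text{arcs $s_2h_j$, $s_1h'_j$ of capacity $w_j-b_j$.}
\]
For each variable $x$, create a Ring with $\sum_j a_{j,x}$ segments, and allot
$a_{j,x}$ of them to equation~$j$. In a segment allotted to $j$, the entry arc
of $q_r$ starts at $h_j$ and the entry arc of $q'_r$ starts at $h'_j$. So each
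of these two hubs is the tail of exactly $w_j$ entry arcs.

There are $M=\sum_j w_j$ segments in all, and we set $d_1=d_2=2M$. This is the
total capacity at each terminal: a source has capacity $M$ towards the
producers and $M$ towards the hubs, and a sink has one arc from each of the
$2M$ consumers.

\begin{claim}\label{clm:width}
The network has a tree decomposition of width at most $16k^2+6$, which is a
path decomposition if the instance is one of \CMC.
\end{claim}

\begin{claimproof}
For a node $i$ of $T$, let $H_i$ consist of the terminals and the hubs of all
equations that involve a class at $i$. A class is linked to at most $4k-1$
others, so fewer than $8k$ equations involve it. Hence $|H_i|\leq 16k^2+4$.
Each hub lies in $H_i$ for exactly one node $i$, or for exactly two adjacent
nodes.

Assign the Ring of $x_u$, and the Ring of $x_{uv}$ with $u<v$, to the node $i$
that holds the class of~$u$. Every equation containing the variable involves
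this class, so all neighbours of the Ring's cycle lie in $H_i$. A cycle
$z_1,\dots,z_L$ has a path decomposition with bags $\{z_1,z_r,z_{r+1}\}$ for
$2\leq r<L$. Concatenate these decompositions over all Rings assigned to $i$,
and add $H_i$ to every bag. Call the resulting path of bags $P_i$. For each
edge $ii'$ of $T$ with $i<i'$, join the last bag of $P_i$ to the first bag of
$P_{i'}$.

The result is a tree, and it is a path if $T$ is the path $1,2,\dots$. The
ends of every arc share a bag. A cycle vertex occupies consecutive bags of one
$P_i$, a hub occupies all of one $P_i$ or all of two joined ones, and a
terminal is in every bag. No bag has more than $16k^2+7$ vertices.
\end{claimproof}

\begin{claim}\label{clm:equations}
The clique instance has a solution if and only if the equations have a $0/1$
solution.
\end{claim}

\begin{claimproof}
Given a solution of the clique instance, set to $1$ exactly the variables of
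the chosen vertices and of the edges between them. Then \eqref{eq:class}
holds, and \eqref{eq:link} reads $(2n-u)+u=2n$.

Conversely, take a $0/1$ solution, and call a vertex or edge \emph{selected}
if its variable is $1$. By \eqref{eq:class}, each class $A$ has exactly one
selected vertex $u_A$. Let $A$ and $B$ be linked. By \eqref{eq:link}, summing
the end in $A$ over all selected edges between $A$ and $B$ gives $u_A$. All
vertices are numbers in $\{n+1,\dots,2n\}$, so an empty sum is too small and a
sum of two or more terms is too large. Hence exactly one edge between $A$ and
$B$ is selected, and its end in $A$ is $u_A$. By the equation for $(B,A)$, its
other end is $u_B$. So $u_A$ and $u_B$ are adjacent.
\end{claimproof}

\begin{claim}\label{clm:flow}
The following are equivalent: \textup{(a)} the equations have a $0/1$
solution; \textup{(b)} the directed network has a feasible flow;
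\textup{(c)} the underlying undirected network has a feasible flow.
\end{claim}

\begin{claimproof}
Assume (a). Give the Ring of $x$ the flow \emph{on} if $x=1$, and the flow
\emph{off} if $x=0$. By Lemma~\ref{lem:ring}, the hub $h_j$ sends out
$\sum_x a_{j,x}\,x=b_j$ units of commodity~$1$ and $w_j-b_j$ units of
commodity~$2$. For $h'_j$ the two amounts are exchanged. Filling each arc from
a source to a hub with the commodity of that source supplies exactly these
amounts. All arcs at the terminals are now full, so the demands are met and
(b) holds.

Clearly (b) implies (c).

Assume (c). The demand $d_\ell$ equals the total capacity at $s_\ell$ and at
$t_\ell$. So every edge at these two vertices is filled with commodity $\ell$,
moving away from $s_\ell$ or into $t_\ell$. Each hub of equation $j$ therefore
receives $w_j$ units from the sources. Its other edges are $w_j$ entry edges
of capacity $1$, so each of them carries one unit away from the hub. Thus the
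flow on every Ring is tight, and by Lemma~\ref{lem:ring} it is on or off. Set
$x=1$ if the Ring of $x$ is on, and $x=0$ otherwise. Then $h_j$ sends out
$\sum_x a_{j,x}\,x$ units of commodity~$1$, and it receives $b_j$ such units.
Hence equation $j$ holds.
\end{claimproof}

It remains to check the space used. There are $O(n^2)$ variables and
equations, and each coefficient is at most $2n$ and can be computed from the
input in logarithmic space. In particular, all capacities are polynomially
bounded and can be written in unary. Name the segments by the triples
$(x,j,y)$ with $y\in[a_{j,x}]$, in lexicographic order around each Ring. The
successor of a segment is found by scanning the coefficients of $x$. The arcs,
their capacities and the bags of Claim~\ref{clm:width} can then be listed with
a constant number of counters of logarithmic length. Together with
Theorem~\ref{thm:clique}, the three claims prove all four hardness statements.
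\end{proof}

\begin{remark}\label{rem:linear}
Any width bounded in terms of $k$ suffices for Theorem~\ref{thm:main}, but a
standard copying step recovers the $O(k)$ bound of~\cite{BMOPL}. The reduction
works for any set of links between classes at equal or adjacent nodes, and
$|H_i|$ is linear in the number of classes at $i$ plus the number of links
that meet them. We may assume that $T$ has an edge; otherwise add a node whose
$k$ classes are single vertices adjacent to all other vertices.

Subdivide each edge $ii'$ of $T$ with one new node for each pair among the
$2k$ classes at $i$ and $i'$, and place copies of these $2k$ classes at each
new node. Replace the old links by two kinds of new ones. First, link copies
of the same class at adjacent nodes, counting the original as a copy, and join
only copies of the same vertex. This forces the same choice in all copies.
Second, at each new node link the pair that it stands for, with edges as in
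$G$. The new instance is equivalent to the old one, and each node meets $O(k)$
classes and links.
\end{remark}

\section{Conclusions}
The four completeness results of~\cite{BMOPL} for unary capacities follow from
two families of linear equations and one parity argument on a cycle. In the
directed case, the hard instances are acyclic and have no directed path with
more than three arcs.

The length of a Ring is proportional to the sum of the coefficients of its
variable, so the construction depends on the numbers being small. It does not
address the separate results of~\cite{BMOPL} on binary capacities, or the
question asked there of whether two commodities with binary capacities are
NP-hard on undirected graphs of bounded pathwidth.

\begin{thebibliography}{99}
\bibitem{BCW}
H.~L. Bodlaender, G.~Cornelissen, and M.~van der Wegen.
Problems hard for treewidth but easy for stable gonality.
In \emph{Proc.\ WG 2022}. arXiv:2202.06838.

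\bibitem{BGJPP}
H.~L. Bodlaender, C.~Groenland, H.~Jacob, M.~Pilipczuk, and M.~Pilipczuk.
On the complexity of problems on tree-structured graphs.
In \emph{Proc.\ IPEC 2022}, LIPIcs 249. arXiv:2206.11828.

\bibitem{BGNS}
H.~L. Bodlaender, C.~Groenland, J.~Nederlof, and C.~M.~F. Swennenhuis.
Parameterized problems complete for nondeterministic FPT time and logarithmic
space. In \emph{Proc.\ FOCS 2021}, pages 193--204.

\bibitem{BHO}
H.~L. Bodlaender, T.~Hanaka, and Y.~Otachi.
Hardness proofs for XNLP and XALP using Generalized Unary Bin Packing.
arXiv:2612.16622, 2026.

\bibitem{BMOPL}
H.~L. Bodlaender, I.~Mannens, J.~J. Oostveen, S.~Pandey, and E.~J. van Leeuwen.
The parameterised complexity of integer multicommodity flow.
In \emph{Proc.\ IPEC 2023}, LIPIcs 285, pages 6:1--6:19. arXiv:2310.05784.

\bibitem{DO}
J.~A. De Loera and S.~Onn.
All linear and integer programs are slim 3-way transportation programs.
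\emph{SIAM J. Optim.}, 17(3):806--821, 2006.

\bibitem{DLSV}
M.~Dom, D.~Lokshtanov, S.~Saurabh, and Y.~Villanger.
Capacitated domination and covering: A parameterized perspective.
In \emph{Proc.\ IWPEC 2008}, pages 78--90.

\bibitem{EST}
M.~Elberfeld, C.~Stockhusen, and T.~Tantau.
On the space and circuit complexity of parameterized problems: Classes and
completeness. \emph{Algorithmica}, 71(3):661--701, 2015.

\bibitem{EIS}
S.~Even, A.~Itai, and A.~Shamir.
On the complexity of timetable and multicommodity flow problems.
\emph{SIAM J. Comput.}, 5(4):691--703, 1976.

\bibitem{FHRV}
M.~R. Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette.
On the parameterized complexity of multiple-interval graph problems.
\emph{Theoret. Comput. Sci.}, 410(1):53--61, 2009.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem{Itai}
A.~Itai. Two-commodity flow. \emph{J. ACM}, 25(4):596--611, 1978.

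\bibitem{LL}
A.~Lassota and K.~Ligthart.
Parameterized algorithms for matching integer programs with additional rows
and columns. arXiv:2503.05548, 2025.

\bibitem{NVZ}
T.~Nishizeki, J.~Vygen, and X.~Zhou.
The edge-disjoint paths problem is NP-complete for series-parallel graphs.
\emph{Discrete Appl. Math.}, 115:177--186, 2001.
\end{thebibliography}
\end{document}
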